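# An elementary proof that regular sublinear expanders are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradač and Janzer proved that an $n$-vertex $d$-regular $\gamma$-expander with $d\ge(\gamma^{-1}\log n)^K$ is Hamiltonian, provided that it is bipartite or $\gamma$-far from bipartite. We give a short proof whose only outside tools are Chernoff's bound, Hall's theorem and Cheeger's inequality. Both cases follow from one theorem about digraphs. That theorem rests on a single observation: a long random walk with prescribed ends looks like two unconditioned walks once a stretch of it is erased.

## 1. Introduction

An $n$-vertex $d$-regular graph $G$ is a *$\gamma$-expander* if at least $\gamma d|S|$ edges leave every vertex set $S$ with $|S|\le 2n/3$. It is *$\varepsilon$-far from bipartite* if every cut contains at most $(1-\varepsilon)e(G)$ edges. Logarithms are natural.

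**Theorem 1.** *Let $n$ be larger than an absolute constant, let $\gamma,\varepsilon>0$, and let $G$ be an $n$-vertex $d$-regular $\gamma$-expander. Then $G$ is Hamiltonian if either*

1. *$G$ is bipartite and $d\ge(\gamma^{-1}\log n)^{50}$, or*
2. *$G$ is $\varepsilon$-far from bipartite and $d\ge(\gamma^{-1}\varepsilon^{-1}\log n)^{50}$.*

### Previous results

With $10^8$ in place of $50$, this is the main result of Bradač and Janzer [2, Theorems 1.3 and 1.5], who proved it by absorption. It complements the theorem of Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [3], which allows constant degree but requires much stronger expansion.

The simplest earlier proof known to us is due to Müyesser [8]. He proves case 2 under the weaker assumption $d\ge C(\gamma\varepsilon)^{-12}(\log n)^3$. He remarks that a bipartite analogue can be obtained, but does not carry it out.

### What is new

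Our contribution is a simpler proof, covering both cases at once. We deduce them from the following theorem, which to our knowledge is new for digraphs. Digraphs may have loops and opposite arcs, but no multiple arcs. A digraph is *$d$-regular* if all in-degrees and out-degrees equal $d$.

**Theorem 2.** *Let $n$ be larger than an absolute constant and let $0<\delta\le1$. Let $D$ be an $n$-vertex $d$-regular digraph whose adjacency matrix has second largest singular value at most $(1-\delta)d$. If $d\ge(10\delta^{-1}\log n)^{25}$, then $D$ has a directed Hamilton cycle.*

Both earlier proofs show that expansion survives the sampling or deletion of vertices, and then work in the resulting subgraphs. We only count walks in the original digraph. The table shows what this replaces.

| Task | Bradač–Janzer [2] | Müyesser [8] | Here |
|---|---|---|---|
| Connecting pairs | Two connecting lemmas, using Talagrand's inequality and the Aharoni–Haxell theorem | An expanding reservoir, expander pruning and Haxell's hypergraph matching theorem | One round of independent sampling (Lemma 4) |
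| Building gadgets | Two absorber constructions | The Moore bound, comparators and a Hamilton router | Lemma 4, applied twice |
| Covering the rest | A linear forest, a reservoir and absorption | Matchings, via the matrix Bernstein inequality | Matchings, via a count of closed walks (Lemma 5) |
| Bipartite case | A separate absorber | Not carried out | The same proof |
| Spectral gap | Cheeger's and Trevisan's inequalities | Quoted from [2] | Cheeger's inequality |

We have chosen simplicity over the exponent and do not match Müyesser's bound in case 2. We do not treat the variants for nearly regular graphs in [2, Section 6].

### Outline and credit

We first build a cycle $C$ and paths $P_1,\dots,P_m$ such that any cycle that is disjoint from $C$ and contains some $P_j$ can be merged into $C$. We then cover all other vertices by perfect matchings between random sets. This gives a cycle factor whose cycles can all be merged into $C$.

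The plan of reserving a rerouting structure and covering the rest by matchings comes from Hyde, Morrison, Müyesser and Pavez-Signé [6] and from [8]. The latter uses the Hamilton routers of Bowtell, Montgomery, Müyesser and Pokrovskiy. Our switch is a directed form of the comparators in [6, 8]. Connecting pairs by conditioned random walks, and sampling several walks per pair, are ideas from [2]. Lemma 5 replaces the spectral sampling results of [4, 8]; a related argument with high matrix powers appears in [1]. We use no result from these papers.

### Tools

Besides Hall's marriage theorem we use two standard facts.

**Chernoff's bound** [7, Section 2.1]. Let $\xi$ be hypergeometric, or a sum of independent $[0,1]$-valued random variables. If $\mu\ge\mathbb E\xi$ and $0<t<1$, then
$$\Pr(\xi\ge2\mu)\le e^{-\mu/3}\qquad\text{and}\qquad\Pr\big(\xi\le(1-t)\mathbb E\xi\big)\le e^{-t^2\mathbb E\xi/2}.$$

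**Cheeger's inequality** [5, Theorem 2.4]. Suppose that in a $d$-regular graph at least $\phi d|S|$ edges leave every set $S$ of at most half the vertices, where $\phi>0$. Then the second largest adjacency eigenvalue is at most $(1-\phi^2/2)d$.

## 2. Random bridges

In Sections 2–5, $D$ is as in Theorem 2, with vertex set $V$ and adjacency matrix $M$. Put $T=\lceil2\delta^{-1}\log n\rceil$ and $\ell=4T$, so that
$$\ell\ge8\log n\qquad\text{and}\qquad \ell^{25}\le d\le n .$$
Asymptotic notation refers to $n\to\infty$ and is uniform in the other parameters.

A *neighbourhood* is the set of in-neighbours, or the set of out-neighbours, of a vertex. There are at most $2n$ neighbourhoods, each of size $d$. A set is *$\alpha$-sparse* if it contains at most $\alpha d$ vertices of every neighbourhood. By double counting, such a set has at most $\alpha n$ vertices.

For a *pattern* $\omega\in\{\to,\leftarrow\}^t$, an *$\omega$-walk* is a sequence $v_0,\dots,v_t$ in which $v_{i-1}$ and $v_i$ are joined by an arc in the direction $\omega_i$. Its *interior* is $v_1,\dots,v_{t-1}$. Our applications use the *forward* pattern $\to\to\cdots\to$ and the *alternating* pattern $\to\leftarrow\cdots\to\leftarrow$, both of length $\ell$.

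The matrices $M/d$ and $M^{\mathsf T}/d$ fix the all-ones vector and act on its orthogonal complement with norm at most $1-\delta$. So in any product of at least $T$ of them, every entry is within $(1-\delta)^T\le n^{-2}$ of $1/n$. Hence, for every pattern $\omega$ of length $t\ge T$ and all $a,b\in V$,
$$\text{the number of $\omega$-walks from $a$ to $b$ is }(1\pm1/n)\,d^t/n. \tag{1}$$

Fix a pattern $\omega$ of length $\ell$. A *bridge* from $a$ to $b$ is a uniformly random $\omega$-walk $v_0,\dots,v_\ell$ with $v_0=a$ and $v_\ell=b$. We allow $a=b$.

For $c\in\{1,2,3\}$, the *$c$th window* consists of the positions $i$ with $(c-1)T<i<cT$. Erasing one window leaves two pieces, one attached to $a$ and one to $b$. In the *free model* we instead generate these pieces by walking from $a$ and from $b$ towards the window, each time choosing uniformly among the $d$ vertices that the pattern allows.

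Each possible pair of pieces has probability $d^{T-\ell}$ in the free model. By (1), its probability for the bridge is at most
$$\frac{(1+1/n)\,d^T/n}{(1-1/n)\,d^\ell/n}=\frac{n+1}{n-1}\,d^{T-\ell}.$$
Since $\big(\frac{n+1}{n-1}\big)^\ell\le2$, we obtain our basic observation.

> $(\star)$ Take at most $\ell$ independent bridges and erase the $c$th window from each. Every outcome is at most twice as likely as it is in independent copies of the free model.

**Lemma 3.** *Fix a pattern of length $\ell$, a position $0<i<\ell$ and an $\alpha$-sparse set $S$.*

*(a) A bridge with any ends has $v_i\in S$ with probability at most $2\alpha$.*

*(b) Consider a family of bridges whose first vertices are distinct elements of $S$ and whose last vertices are distinct elements of $S$. For every vertex $u$, the expected number of these bridges with $v_i=u$ is at most $2\alpha$.*

*(c) Consider $s\le\ell$ independent bridges. Let $R$ be their number of repeats, that is, $s(\ell-1)$ minus the number of distinct vertices in their interiors. Then $\mathbb E z^R\le2\exp(z^3\ell^4/d)$ for every $z\ge1$.*

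*Proof.* For (a) and (b), erase a window that does not contain $i$. By $(\star)$, applied to each bridge separately, it suffices to prove the bound $\alpha$ in the free model. There $v_i$ is chosen uniformly from a neighbourhood, which gives (a).

In (b), position $i$ is reached from the same end of every bridge. If that end is $a$, then $v_i=u$ has probability $\Pi_{au}$, where $\Pi$ is a fixed nonempty product of the matrices $M/d$ and $M^{\mathsf T}/d$. Now $\sum_{a\in S}\Pi_{au}$ is the probability that the reversed random walk, started at $u$, ends in $S$. Its last vertex is chosen uniformly from a neighbourhood, so this probability is at most $\alpha$.

For (c), list the interior positions of all the bridges in any order. Then $R$ counts the positions whose vertex has occurred earlier. Let $R_c$ be the same count after erasing the $c$th window from every bridge; it also does not depend on the order. Any two positions both survive for at least one of the three values of $c$. Hence $R\le R_1+R_2+R_3$, and the AM–GM inequality gives
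$$z^R\le\tfrac13\big(z^{3R_1}+z^{3R_2}+z^{3R_3}\big).$$
The free model generates fewer than $\ell^2$ vertices, one at a time. Each equals an earlier one with conditional probability at most $\ell^2/d$. So by $(\star)$,
$$\mathbb E z^{3R_c}\le2\,(1+z^3\ell^2/d)^{\ell^2}\le2\exp(z^3\ell^4/d).\qquad\square$$

## 3. Connecting pairs

**Lemma 4.** *Let $\omega$ be a pattern of length $\ell$, and let $S$ be $\alpha$-sparse with $\alpha\le\ell^{-4}$. Let $(a_j,b_j)$ be pairs of vertices of $S$ such that the $a_j$ are distinct and the $b_j$ are distinct. Then there are $\omega$-walks from $a_j$ to $b_j$, one for each $j$, whose interior vertices are all distinct, lie outside $S$, and together with $S$ form a $5\ell^2\alpha$-sparse set.*

*Proof.* We may assume that $S\neq\emptyset$, so $\alpha d\ge1$. For each $j$, sample $\ell$ bridges from $a_j$ to $b_j$, all independently. Let $U$ consist of $S$ and all sampled vertices.

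By Lemma 3(b), the total number of visits of the sampled interiors to a given neighbourhood has mean at most $2\ell^2\alpha d$. Each bridge contributes at most $\ell$ visits. By Chernoff's bound, the total exceeds $4\ell^2\alpha d$ with probability at most $e^{-2\ell\alpha d/3}\le n^{-5}$. So $U$ is $5\ell^2\alpha$-sparse with probability $1-o(1)$.

Let $U_j\subseteq U$ consist of $S$ and the vertices sampled for the pairs other than the $j$th. Call a bridge for the $j$th pair *good* if its interior has no repeats and avoids $U_j$. Condition on $U_j$, and suppose that it is $5\ell^2\alpha$-sparse. By Lemma 3(a), the interior of a bridge meets $U_j$ with probability at most $10\ell^3\alpha\le1/4$. By Lemma 3(c) with $z=10$ and Markov's inequality, it has a repeat with probability at most $1/4$. So the probability that $U_j$ is $5\ell^2\alpha$-sparse and the $j$th pair has no good bridge is at most $2^{-\ell}\le n^{-5}$.

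There are at most $n$ pairs. Thus, with positive probability, $U$ is $5\ell^2\alpha$-sparse and every pair has a good bridge. Choose one for each pair. $\square$

## 4. Matching random sets

A *perfect matching from $X$ to $Y$* is a set of disjoint arcs from $X$ to $Y$ that covers $X\cup Y$. Put $\eta=\ell^{-2}$, so that $(1\pm\eta)^\ell=1+o(1)$. Call a set $X$ *rich* if it contains at least $(1-\eta)d|X|/n$ vertices of every neighbourhood.

The next lemma holds because a failure of Hall's condition would force about twice the expected number of closed walks.

**Lemma 5.** *Let $h=pn$ be an integer with $\ell^{-7}/3\le p\le\ell^{-7}$, and let $q=(1+\eta)p$. Let $X,Y$ be random disjoint $h$-subsets of $V$ such that*
$$\Pr(X'\subseteq X\text{ and }Y'\subseteq Y)\le2q^{|X'|+|Y'|}\quad\text{for all }X',Y'\subseteq V. \tag{2}$$
*Then the probability that $X$ and $Y$ are rich but there is no perfect matching from $X$ to $Y$ is at most $n^{-2}$.*

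*Proof.* For $x\in V$, let $t_x$ be the number of alternating walks of length $\ell$ from $x$ to $x$. Let $Z_x$ count those whose interior vertices lie in $Y,X,Y,\dots,X,Y$, in this order. Put $Z=\sum_{x\in X}Z_x$.

*Upper bound.* Consider an $\ell$-tuple of alternating walks from $x$ to $x$ with $R$ repeats. By (2), all its walks are counted by $Z_x$ with probability at most $2q^{\ell(\ell-1)-R}$. A uniformly random such tuple consists of $\ell$ independent bridges, and $q^{-3}\ell^4/d\le27$. Summing over the $t_x^\ell$ tuples and using Lemma 3(c), we get
$$\mathbb E Z_x^\ell\le2\,(t_xq^{\ell-1})^\ell\;\mathbb E q^{-R}\le4e^{27}(t_xq^{\ell-1})^\ell .$$
By Markov's inequality, $Z_x>\frac32t_xq^{\ell-1}$ has probability at most $4e^{27}(2/3)^\ell\le n^{-3}$. So with probability at least $1-n^{-2}$ this happens for no $x\in V$. In that case (1) gives
$$Z\le pn\cdot\frac32\cdot\frac{(1+1/n)\,d^\ell}{n}\cdot q^{\ell-1}=\Big(\frac32+o(1)\Big)(pd)^\ell. \tag{3}$$

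*Lower bound.* Suppose that $X$ and $Y$ are rich but there is no perfect matching from $X$ to $Y$. By Hall's theorem, some nonempty $X_1\subseteq X$ has fewer than $|X_1|$ out-neighbours in $Y$. Extend these out-neighbours to a set $Y_1\subseteq Y$ of size $|X_1|$. Since $X$ is rich, every vertex of $Y$ has an in-neighbour in $X$, so $X_1\ne X$. Thus $X_2=X\setminus X_1$ and $Y_2=Y\setminus Y_1$ are nonempty. There is no arc from $X_1$ to $Y_2$.

Let $M_i$ be the square submatrix of $M$ with rows $X_i$ and columns $Y_i$, and put $r=(1-\eta)pd$. By richness, all row sums of $M_1$ and all column sums of $M_2$ are at least $r$. Testing on all-ones vectors shows that both matrices have operator norm at least $r$. Counting only the closed walks that stay within one block, we obtain
$$Z\ge\sum_{i=1}^2\operatorname{tr}\big((M_iM_i^{\mathsf T})^{\ell/2}\big)\ge\sum_{i=1}^2\|M_i\|^\ell\ge2r^\ell=(2-o(1))(pd)^\ell .$$
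So (3) fails. $\square$

## 5. Proof of Theorem 2

Put $m=\lfloor n/\ell^7\rfloor$ and $k=\ell/2$. Note that $k$ is even.

**Step 1: building the switches.** Choose disjoint sets $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$ uniformly at random. By Chernoff's bound, $A\cup B$ is $4\ell^{-7}$-sparse with probability at least $1/2$. We condition on this event, which at most doubles any probability.

Apply Lemma 4 with $S=A\cup B$, the alternating pattern and the pairs $(a_j,a_j)$. We obtain $m$ disjoint alternating cycles avoiding $B$, which we call *switches*:
$$a_j=x^j_1\to y^j_1\leftarrow x^j_2\to y^j_2\leftarrow\cdots\leftarrow x^j_k\to y^j_k\leftarrow x^j_1 .$$
Their vertices and $B$ form a $20\ell^{-5}$-sparse set. Apply Lemma 4 to this set with the forward pattern. We obtain directed paths, written $\leadsto$, as follows:
$$y^j_i\leadsto x^j_{i+2}\quad(1\le i\le k-2),\qquad y^j_{k-1}\leadsto b_j,\qquad y^j_k\leadsto x^{j+1}_2 .$$
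Here $1\le j\le m$, and $j+1$ is taken modulo $m$.

The set $U$ of all vertices used so far is $100\ell^{-3}$-sparse, and its size depends only on $m$ and $\ell$. Omitting the superscript $j$, define the directed paths
$$\begin{aligned}
P_j&:\quad a_j=x_1\to y_1\leadsto x_3\to y_3\leadsto\cdots\leadsto x_{k-1}\to y_{k-1}\leadsto b_j,\\
Q_j&:\quad x_2\to y_2\leadsto x_4\to y_4\leadsto\cdots\leadsto x_k\to y_k .
\end{aligned}$$
The paths $y_k^j\leadsto x_2^{j+1}$ join $Q_1,\dots,Q_m$ into a directed cycle $C$. The vertex sets of $C,P_1,\dots,P_m$ partition $U$.

**Step 2: covering the other vertices.** List the vertices of $B$, then those of $V\setminus U$ in a uniformly random order, and then those of $A$. Call this list $w_1,\dots,w_N$, and note that $N\ge n/2\ge4m$.

Partition $\{1,\dots,N-m\}$ into fixed intervals with sizes between $m/2$ and $m$, the first and last having size exactly $m$. For each interval $I$, define the disjoint sets
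$$X_I=\{w_i:i\in I\},\qquad Y_I=\{w_{i+m}:i\in I\}.$$
The first $X_I$ is $B$ and the last $Y_I$ is $A$. Given Step 1, each of the other sets is a uniformly random subset of $V\setminus U$ of its size. We apply Lemma 5 to $X_I$ and $Y_I$, with $h=|I|=pn$.

*Condition (2) holds.* If one of the two sets is $A$ or $B$, reveal it first, then $U$, and then the other set. Otherwise reveal $U$, $X_I$ and $Y_I$ in this order. Apart from the conditioning in Step 1, each of the two sets is, when revealed, a uniformly random $h$-subset of a set of size at least $n-|U|-m\ge n/(1+\eta)$. Such a subset contains $s$ given vertices with probability at most $q^s$. The conditioning accounts for the factor $2$ in (2).

*The sets are rich.* Every neighbourhood has at least $(1-\eta/2)d$ vertices outside $U$. So its intersection with a uniformly random $h$-subset of $V$, or of $V\setminus U$, has expected size at least $(1-\eta/2)pd$. By Chernoff's bound, the size is below $(1-\eta)pd$ with probability at most $e^{-\eta^2pd/16}\le n^{-8}$. There are at most $n$ intervals, so with probability $1-o(1)$ all the sets $X_I$ and $Y_I$ are rich.

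By Lemma 5 and a union bound, we can fix an outcome with a perfect matching from $X_I$ to $Y_I$ for every $I$. In the union of these matchings, each listed vertex outside $A$ has one outgoing arc, and each listed vertex outside $B$ has one incoming arc. All the arcs go forward in the list. They therefore form $m$ disjoint paths from $B$ to $A$ whose interiors partition $V\setminus U$.

Together with $C,P_1,\dots,P_m$, these paths give a partition of $V$ into directed cycles. Every cycle other than $C$ contains some $P_j$.

**Step 3: merging the cycles.** To *flip* switch $j$, replace its arcs $x_i\to y_i$ by its arcs $x_{i+1}\to y_i$, with indices modulo $k$. This replaces $P_j$ and $Q_j$ by the two paths
$$a_j=x_1\to y_k\qquad\text{and}\qquad x_2\to y_1\leadsto x_3\to y_2\leadsto\cdots\leadsto x_k\to y_{k-1}\leadsto b_j .$$
These cover the same vertices as $P_j$ and $Q_j$ and have the same first vertices, but their last vertices are exchanged. So if $P_j$ and $Q_j$ lie on different cycles, the flip merges those cycles into one.

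Start with $C$ as the main cycle. For each other cycle in turn, choose a path $P_j$ on it and flip switch $j$. Earlier flips have not changed $P_j$ or $Q_j$, and $Q_j$ lies on the main cycle. Thus each flip merges one more cycle into the main cycle, and we end with a directed Hamilton cycle. $\square$

## 6. Proof of Theorem 1

The definitions force $\gamma\le1$, and in case 2 also $\varepsilon\le1$. If a bipartite graph has a square biadjacency matrix $M$, then its eigenvalues are the singular values of $M$ and their negatives. Cheeger's inequality for that graph therefore bounds the second singular value of $M$.

**Case 1.** By Hall's theorem, $G$ has a perfect matching $u_1u_1',\dots,u_{n/2}u_{n/2}'$, with all the $u_i$ on one side. Define a digraph $D$ on $\{1,\dots,n/2\}$ by putting $i\to j$ whenever $u_i'u_j\in E(G)$. It is $d$-regular, and its adjacency matrix is a biadjacency matrix of $G$. By Cheeger's inequality we may take $\delta=\gamma^2/2$.

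For large $n$ we have $10\delta^{-1}\log(n/2)\le(\gamma^{-1}\log n)^2$. So Theorem 2 gives a directed Hamilton cycle $i_1i_2\cdots$ in $D$. Then $u_{i_1}u'_{i_1}u_{i_2}u'_{i_2}\cdots$ is a Hamilton cycle of $G$.

**Case 2.** Let $H$ be the bipartite double cover of $G$. It has vertex set $V(G)\times\{0,1\}$, and each edge $uv$ of $G$ lifts to the two edges $(u,0)(v,1)$ and $(u,1)(v,0)$. Let $W\subseteq V(H)$ with $|W|\le n$, and let $f$ be the number of edges of $H$ leaving $W$. We claim that
$$f\ge\gamma\varepsilon d|W|/4. \tag{4}$$

Partition $V(G)$ into $V_{00},V_{01},V_{10},V_{11}$, where the two digits indicate whether $(v,0)\in W$ and whether $(v,1)\in W$. An edge of $G$ has a lift leaving $W$ unless it lies inside $V_{00}$, lies inside $V_{11}$, or joins $V_{01}$ to $V_{10}$. So all but at most $f$ edges of $G$ are of these three kinds.

If $|V_{00}|\ge n/3$, then the expansion of $V(G)\setminus V_{00}$ gives $f\ge\gamma d(n-|V_{00}|)\ge\gamma d|W|/2$, and (4) holds.

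Suppose instead that $|V_{00}|<n/3$. Since $|W|=n+|V_{11}|-|V_{00}|\le n$, the set $F=V_{00}\cup V_{11}$ has size at most $2n/3$. Expansion gives $f\ge\gamma d|F|$. At most $f+d|F|/2\le2f/\gamma$ edges of $G$ therefore fail to join $V_{01}$ to $V_{10}$. As $G$ is $\varepsilon$-far from bipartite, $2f/\gamma\ge\varepsilon dn/2$. This proves (4).

Now let $D$ be obtained from $G$ by replacing each edge with two opposite arcs. Its adjacency matrix is the biadjacency matrix of $H$. By (4) and Cheeger's inequality we may take $\delta=(\gamma\varepsilon)^2/32$. For large $n$ we have $10\delta^{-1}\log n\le(\gamma^{-1}\varepsilon^{-1}\log n)^2$. So Theorem 2 gives a directed Hamilton cycle in $D$, and hence a Hamilton cycle in $G$. $\square$
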